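# A SHORT PROOF OF THE EINMAHL–LI THEOREMS ON TWO-SIDED LIL BEHAVIOR

Claude

*Autonomous unpublished manuscript*

Let $S_n$ be the partial sums of i.i.d. random variables whose variance may be infinite. Einmahl and Li determined when $0<\limsup_{n\to\infty}|S_n|/\sqrt{nh(n)}<\infty$ almost surely, for a large class of slowly varying functions $h$. They also identified the cluster set of $\{S_n/c_n\}$ for all sufficiently regular sequences $c_n$. We give an elementary proof of these results in their full generality. Its probabilistic part consists of one Lindeberg replacement, one first-entrance argument and one last-exit argument. No strong approximation, Berry–Esseen bound, or exponential inequality for the sums is needed.

*AMS subject classifications.* 60F15, 60G50.

*Key words and phrases.* Law of the iterated logarithm, infinite variance, cluster sets, Lindeberg's method, slow variation.

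## 1. Introduction

Let $X,X_1,X_2,\ldots$ be i.i.d. real random variables, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. We write $Lx=\log\max\{e,x\}$ and $LLx=L(Lx)$, and $C(\{x_n\})$ denotes the set of limit points of $\{x_n\}$ in $[-\infty,\infty]$. If $\mathbb EX=0$ and $\mathbb EX^2=\sigma^2<\infty$, the law of the iterated logarithm (LIL) of Hartman and Wintner [7], in the form given by Strassen [13], says that

$$C(\{S_n/\sqrt{2nLLn}\})=[-\sigma,\sigma]\qquad\text{a.s.}\tag{1.1}$$

Feller [6] and Klass [9] found analogues for infinite variance, with normalizing sequences built from the distribution of $X$. Einmahl and Li [4] instead prescribed the sequence $\sqrt{nh(n)}$ and characterized the distributions having LIL behavior with respect to it (Theorems 1 and 2 below). They deduced this from a formula for $\limsup|S_n|/c_n$ that holds for general regular sequences $c_n$ (Theorem 3).

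That formula carries the probabilistic difficulty, and it has been proved in several ways.

- The proof in [4] combines Kesten's criterion for limit points [8], a nonuniform Berry–Esseen inequality and a strong approximation theorem. As noted there, the value of the lim sup also follows from earlier work of Martikainen.
- Einmahl [2] obtained a functional version from a strong invariance principle and inequalities of Talagrand and Csáki for Brownian motion.
- Einmahl and Li [5] treated the lim sup in Banach spaces. Their upper bound uses a Fuk–Nagaev inequality with a nearly optimal constant. Their lower bound uses the nonuniform Berry–Esseen inequality, geometric blocks and a Borel–Cantelli lemma of Pruitt.

Our aim is to show that on the real line these tools can be dispensed with. The probabilities that $S_n/c_n$ lies in a fixed interval are needed only up to a fixed enlargement of the interval, and up to additive errors $r_n$ with $\sum r_n/n<\infty$. Taylor's formula for a single smooth test function gives this accuracy, for the upper and the lower bound at once. Two short counting arguments then convert the estimates into almost sure statements. They work directly with the weights $1/n$, so no geometric subsequences occur.

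The ingredients have a history. The replacement method is Lindeberg's [11], and it was applied to LIL estimates by Pinsky [12]; see also [10]. Lemmas 3 and 4 use one-sided forms of the arguments behind Kesten's criterion. The closest version known to us is in Einmahl and Kuelbs [3, Section 3.3], and the last-exit idea is familiar from the recurrence theory of Chung and Fuchs [1]. The estimates in Lemma 1 appear in [4], although we derive them differently. Our evaluation of the limiting constant shortens arguments from [4] and [5], as indicated where they are used. The theorems are those of [4], apart from one slightly weakened hypothesis, and the contribution here is the shorter route to them.

Section 2 states the results. Theorems 3 and 4 are proved in Section 3, and Theorems 1 and 2 in Section 4.

## 2. Statement of main results

For $t\ge0$ let

$$H(t)=\mathbb EX^2I\{|X|\le t\},\qquad M(t)=\mathbb E|X|I\{|X|>t\}.$$

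Denote by $\mathcal H_1$ the class of continuous, nondecreasing, slowly varying functions $h:[0,\infty)\to(0,\infty)$. Put $f_\tau(t)=\exp((Lt)^\tau)$. For $0\le q<1$, the class $\mathcal H_q$ consists of those $h\in\mathcal H_1$ for which

$$h(tf_\tau(t))/h(t)\to1\quad\text{as }t\to\infty,\qquad 0<\tau<1-q.$$

Given $h\in\mathcal H_1$, put $\Psi(x)=\sqrt{xh(x)}$ and $a_n=\Psi(n)$, and define $\lambda\in[0,\infty]$ by

$$\frac{\lambda^2}{2}=\limsup_{x\to\infty}\frac{\Psi^{-1}(xLLx)}{x^2LLx}H(x).\tag{2.1}$$

The relevant moment conditions are

$$\mathbb EX=0,\qquad \mathbb E\Psi^{-1}(|X|)<\infty.\tag{2.2}$$

**Theorem 1.** *Let $h\in\mathcal H_q$, where $0\le q\le1$.*

(a) *If (2.2) holds and $\lambda<\infty$, then*

$$(1-q)^{1/2}\lambda\le\limsup_{n\to\infty}|S_n|/a_n\le\lambda\qquad a.s.$$

(b) *If $q<1$ and $\limsup_{n\to\infty}|S_n|/a_n<\infty$ a.s., then (2.2) holds and $\lambda<\infty$. This lim sup is then positive if and only if $\lambda>0$.*

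For $q=0$ the two bounds meet.

**Theorem 2.** *Let $h\in\mathcal H_0$ and $0\le b<\infty$. Then*

$$\limsup_{n\to\infty}\pm S_n/a_n=b\quad\text{and}\quad C(\{S_n/a_n\})=[-b,b]\qquad a.s.$$

*if and only if (2.2) holds and $\lambda=b$.*

Both results come from a theorem on positive sequences $c_n$ such that

$$c_n/\sqrt n\ \text{ is nondecreasing},\tag{2.3}$$

$$\forall\varepsilon>0\ \exists m_\varepsilon:\quad c_n/c_m\le(1+\varepsilon)n/m,\qquad m_\varepsilon\le m<n.\tag{2.4}$$

We use the conventions $\exp(-x/0)=0$ for $x>0$ and $\sup\varnothing=0$.

**Theorem 3.** *Assume (2.3), (2.4) and*

$$\mathbb EX=0,\qquad\sum_{n=1}^\infty\mathbb P\{|X|\ge c_n\}<\infty.\tag{2.5}$$

*Fix $\delta>0$, let $\sigma_n^2=H(\delta c_n)$, and put*

$$\alpha_0=\sup\Big\{\alpha>0:\ \sum_{n=1}^\infty\frac1n\exp\Big(-\frac{\alpha^2c_n^2}{2n\sigma_n^2}\Big)=\infty\Big\}.\tag{2.6}$$

*Then, almost surely, $\limsup_{n\to\infty}\pm S_n/c_n=\alpha_0$ and $C(\{S_n/c_n\})=[-\alpha_0,\alpha_0]$.*

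**Remark 1.** In [4] it is also assumed that $c_n/\sqrt n\to\infty$. Omitting this assumption spares us a separate treatment of bounded $h$ in Theorem 1.

The last result concerns the sequence of Klass [9]. If $0<\mathbb E|X|<\infty$, let $K$ be the inverse of the continuous increasing function $t\mapsto t^2/(H(t)+tM(t))$, and put $\gamma_n=\sqrt2K(n/LLn)LLn$.

**Theorem 4.** *In the setting of Theorem 3, suppose that $\mathbb E|X|>0$, $c_n/\sqrt n\to\infty$ and $a:=\liminf_{n\to\infty}c_n/\gamma_n>0$. Then $\alpha_0\le1/a$. Furthermore, (2.6) remains valid with $\sigma_n^2=H(d_n)$ whenever $0<d_n\le c_n$ and $\log(c_n/d_n)=o(LLn)$.*

We include Theorem 4 for completeness. Neither it nor the function $K$ is used in proving Theorems 1–3.

## 3. Proofs of Theorems 3 and 4

In this section (2.3)–(2.5) are in force. We exclude the trivial case $X=0$ a.s., and we take $\delta=1$ unless stated otherwise. Put

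$$Y_n=\frac{X}{c_n}I\{|X|\le c_n\},\qquad v_n=n\mathbb EY_n^2=\frac{nH(c_n)}{c_n^2},\qquad \beta_n=n\mathbb E\min\Big\{1,\frac{|X|^3}{c_n^3}\Big\}.$$

The series $\sum n^{-1}\exp(-\alpha^2/(2v_n))$ thus diverges for $0<\alpha<\alpha_0$ and converges for $\alpha>\alpha_0$.

**Lemma 1.** *We have*

$$\sum_{n=1}^\infty\beta_n/n<\infty,\qquad nM(c_n)/c_n\to0,\qquad\sup_nv_n<\infty.$$

*If $c_n/\sqrt n\to\infty$, then also $v_n\to0$ and $\mathbb E|S_n|=o(c_n)$.*

**Proof.** Let $\nu=\min\{n\ge1:c_n>|X|\}$. By (2.5), $\mathbb E\nu<\infty$. Since $|X|<c_\nu$, conditions (2.3) and (2.4) give

$$|X|/c_n\le(\nu/n)^{1/2}\quad(n\ge\nu),\qquad |X|/c_n\le2\nu/n\quad(m_1\le n<\nu).$$

Hence

$$\sum_{n=1}^\infty\min\Big\{1,\frac{|X|^3}{c_n^3}\Big\}\le\nu+\sum_{n>\nu}(\nu/n)^{3/2}\le3\nu,$$

and

$$\frac{n|X|}{c_n}I\{|X|>c_n\}\le2\nu I\{\nu>n\}\quad(n\ge m_1),\qquad nY_n^2\le\nu\quad(n\ge1).$$

Taking expectations proves the first three claims. If $c_n/\sqrt n\to\infty$, then $nY_n^2\to0$ pointwise, so $v_n\to0$ by dominated convergence. Finally, splitting each summand at level $c_n$ and centering both parts gives $\mathbb E|S_n|/c_n\le\sqrt{v_n}+2nM(c_n)/c_n$. □

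Let $Z$ be standard normal, and write $U^\varepsilon$ for the open $\varepsilon$-neighborhood of a set $U$.

**Lemma 2.** *For each interval $U$, bounded or not, and each $\varepsilon>0$, there are numbers $r_n\ge0$ with $\sum r_n/n<\infty$ such that*

$$\mathbb P\{S_n/c_n\in U\}\le\mathbb P\{\sqrt{v_n}Z\in U^\varepsilon\}+r_n,\tag{3.1}$$

$$\mathbb P\{\sqrt{v_n}Z\in U\}\le\mathbb P\{S_n/c_n\in U^\varepsilon\}+r_n.\tag{3.2}$$

**Proof.** Fix a smooth $f:\mathbb R\to[0,1]$ with bounded derivatives that equals $1$ on $U^{\varepsilon/3}$ and $0$ off $U^{2\varepsilon/3}$. Let $\mu_n=n\mathbb EY_n$. As $\mathbb EX=0$, we have $|\mu_n|\le nM(c_n)/c_n\to0$. So for large $n$, both $f$ and $f(\cdot-\mu_n)$ lie between the indicators of $U$ and $U^\varepsilon$. By Lemma 1 it suffices to show that

$$|\mathbb Ef(S_n/c_n-\mu_n)-\mathbb Ef(\sqrt{v_n}Z)|=O(\beta_n+1/n).\tag{3.3}$$

Fix $n$ and put $\xi_i=c_n^{-1}X_iI\{|X_i|\le c_n\}-\mu_n/n$. Then $S_n/c_n-\mu_n=\sum_{i\le n}\xi_i$ outside an event of probability at most $n\mathbb P\{|X|>c_n\}\le\beta_n$.

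Let $\eta_1,\ldots,\eta_n$ be independent $N(0,v_n/n)$ variables, independent of the $\xi_i$. Both $\xi_i$ and $\eta_i$ are centered, and

$$\mathbb E\eta_i^2-\mathbb E\xi_i^2=(\mu_n/n)^2,\qquad \mathbb E|\xi_i|^3+\mathbb E|\eta_i|^3\le8\mathbb E|Y_n|^3+2(\mathbb EY_n^2)^{3/2}\le10\beta_n/n.$$

Expand $f$ to second order around $W_i=\sum_{j<i}\xi_j+\sum_{j>i}\eta_j$, which is independent of $(\xi_i,\eta_i)$. This gives

$$|\mathbb Ef(W_i+\xi_i)-\mathbb Ef(W_i+\eta_i)|\le\|f''\|_\infty\frac{\mu_n^2}{2n^2}+\|f'''\|_\infty\frac{10\beta_n}{6n}.$$

The differences on the left telescope, and $\sum_{i\le n}\eta_i$ has the law of $\sqrt{v_n}Z$. Summing over $i$ proves (3.3). □

For the upper bound we use that, after reaching a high level, the walk is likely to remain high for a proportional length of time.

**Lemma 3.** *Almost surely, $\limsup_{n\to\infty}S_n/c_n\le\alpha_0$.*

**Proof.** We may assume $\alpha_0<\infty$. Then $c_n/\sqrt n\to\infty$, since otherwise $\liminf v_n>0$ and every series in (2.6) diverges. Hence $\mathbb E|S_n|=o(c_n)$.

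Let $\alpha>\alpha_0$. Apply (3.1) to $U=(\alpha,\infty)$, with an enlargement smaller than $\alpha-\alpha_0$. Since $\mathbb P\{Z>x\}\le e^{-x^2/2}$ for $x>0$, we obtain

$$\sum_{n=1}^\infty n^{-1}\mathbb P\{S_n>\alpha c_n\}<\infty.\tag{3.4}$$

Now fix $0<\varepsilon<1$ and put $b=\alpha(1+\varepsilon)^2+\varepsilon$. If $N$ is large and $N\le m\le n\le(1+\varepsilon)m$, then $c_n\le(1+\varepsilon)^2c_m$ by (2.4). By the inequalities of Markov and Jensen, we also have

$$\mathbb P\{S_n-S_m<-\varepsilon c_m\}\le\frac{\mathbb E|S_{n-m}|}{\varepsilon c_m}\le\frac{\mathbb E|S_m|}{\varepsilon c_m}\le\frac12.$$

Let $T=\inf\{m\ge N:S_m>bc_m\}$. For $m$ and $n$ as above, independence gives

$$\mathbb P\{S_n>\alpha c_n,\ T=m\}\ge\mathbb P\{S_n-S_m\ge-\varepsilon c_m,\ T=m\}\ge\tfrac12\mathbb P\{T=m\}.$$

The sum of $1/n$ over $m\le n\le(1+\varepsilon)m$ is at least $\varepsilon/2$. Therefore

$$\sum_{n\ge N}n^{-1}\mathbb P\{S_n>\alpha c_n\}\ge\frac\varepsilon4\,\mathbb P\{T<\infty\}\ge\frac\varepsilon4\,\mathbb P\{S_m>bc_m\text{ infinitely often}\}.$$

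By (3.4), the left side tends to $0$ as $N\to\infty$. Thus $\limsup S_n/c_n\le b$ a.s. Let $\varepsilon\downarrow0$ and $\alpha\downarrow\alpha_0$. □

For the lower bound we count those visits to an interval after which the walk soon leaves it for good.

**Lemma 4.** *If $0<\alpha<\alpha_0$, then $\limsup_{n\to\infty}S_n/c_n\ge\alpha$ almost surely.*

**Proof.** Choose $\alpha'\in(\alpha,\alpha_0)$, and let $U$ be the middle third of $(\alpha,\alpha')$. When $v_n>0$, the density of $\sqrt{v_n}Z$ on $U$ is at least $(2\pi v_n)^{-1/2}\exp(-\alpha'^2/(2v_n))$. As $v_n$ is bounded and $\alpha'<\alpha_0$, relation (3.2) yields

$$\sum_{n=1}^\infty n^{-1}\mathbb P\{\alpha<S_n/c_n<\alpha'\}=\infty.\tag{3.5}$$

Suppose the lemma is false. Then there are $b\in(0,\alpha)$ and $N\ge1$ such that

$$p:=\mathbb P\{S_j\le bc_j\text{ for all }j\ge N\}>0.$$

Choose $R\ge2$ with $b+\alpha'/\sqrt R\le\alpha$. For $n\ge N$ define

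$$A_n=\{\alpha<S_n/c_n<\alpha'\}\cap\{S_{n+j}-S_n\le bc_j\text{ for all }j\ge N\}.$$

If $A_n$ occurs and $k\ge Rn$, then by (2.3),

$$S_k\le\alpha'c_n+bc_{k-n}\le(\alpha'/\sqrt R+b)c_k\le\alpha c_k,$$

so $A_k$ does not occur. Thus, if $n_*$ is the first index for which $A_n$ occurs, all such indices lie in $[n_*,Rn_*)$. It follows that $\sum_{n\ge N}n^{-1}I_{A_n}\le R$ at every sample point.

The two events defining $A_n$ are independent, and the second has probability $p$. Taking expectations, we get

$$p\sum_{n\ge N}n^{-1}\mathbb P\{\alpha<S_n/c_n<\alpha'\}\le R,$$

which contradicts (3.5). □

**Proof of Theorem 3.** Lemmas 3 and 4, applied to $X$ and to $-X$, show that almost surely

$$\limsup_{n\to\infty}S_n/c_n=\alpha_0,\qquad\liminf_{n\to\infty}S_n/c_n=-\alpha_0.$$

(When $\alpha_0=0$, Lemma 3 alone gives this.) Also $X_n/c_n\to0$ a.s., because $\sum\min\{1,|X_n|^3/c_n^3\}$ has finite expectation by Lemma 1.

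Fix a sample point with these properties, and let $0\le x<\alpha_0$. There are infinitely many $n$ with $S_{n-1}\le xc_{n-1}$ and $S_n>xc_n$. For these $n$,

$$0<S_n/c_n-x\le X_n/c_n,$$

so $x$ is a limit point. The same argument for $-S_n$ covers $-\alpha_0<x<0$. This proves the theorem for $\delta=1$.

For general $\delta>0$, we have $\sum\mathbb P\{|X|\ge\delta c_n\}\le\min\{1,\delta\}^{-3}\sum\beta_n/n<\infty$. The case just proved therefore applies to the sequence $\delta c_n$, and multiplying its conclusion by $\delta$ gives the assertion. □

It remains to evaluate $\alpha_0$. The next lemma serves for both Theorem 4 and Theorem 1. As in [4], we separate the indices according to the size of the truncated third moment.

**Lemma 5.** *Let $0<\alpha<\alpha_0$ and $J=\{n:\beta_n\le\exp(-\alpha^2/(2v_n))\}$. Then*

$$\sum_{n\in J}\frac1n\exp\Big(-\frac{\alpha^2}{2v_n}\Big)=\infty\qquad\text{and}\qquad\limsup_{n\in J}v_nLLn\ge\frac{\alpha^2}2.\tag{3.6}$$

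*If $0<d_n\le c_n$ and $v_n\log(ec_n/d_n)\to0$ along $J$, then $H(d_n)\sim H(c_n)$ along $J$.*

**Proof.** The full series diverges, and its terms outside $J$ contribute at most $\sum\beta_n/n<\infty$. This gives the first part of (3.6). The second part follows because $\sum n^{-1}(Ln)^{-\rho}<\infty$ for $\rho>1$.

For the last assertion, note that $v_n\to0$ along $J$ and that

$$H(c_n)-H(d_n)\le d_n^{-1}\mathbb E|X|^3I\{|X|\le c_n\}\le c_n^3\beta_n/(nd_n).$$

Hence, along $J$,

$$0\le1-\frac{H(d_n)}{H(c_n)}\le\frac{c_n}{d_n}\,\frac{\beta_n}{v_n}\le\frac1{v_n}\exp\Big(-\frac{\alpha^2-o(1)}{2v_n}\Big)\to0.\qquad\square$$

**Proof of Theorem 4.** Let $0<b<a$ and $t_n=K(n/LLn)$. Then $H(t_n)+t_nM(t_n)=t_n^2LLn/n$, and $c_n\ge\sqrt2\,bt_nLLn$ for large $n$. Following [4], we apply the Cauchy–Schwarz inequality on $\{t_n<|X|\le c_n\}$. For large $n$ this gives

$$v_n\le\frac{nH(t_n)}{c_n^2}+\Big(\frac{nM(t_n)}{c_n}\,\beta_n\Big)^{1/2}\le\frac1{2b^2LLn}+\Big(\frac{\beta_n}b\Big)^{1/2}.$$

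Let $0<\alpha<\alpha_0$ and take $J$ as in Lemma 5. Since $v_n\to0$, we have $\beta_n^{1/2}=o(v_n)$ along $J$, and so $\limsup_{n\in J}v_nLLn\le1/(2b^2)$. By (3.6), $\alpha\le1/b$. This proves $\alpha_0\le1/a$.

The same bound shows that $v_n\log(ec_n/d_n)\to0$ along $J$, so that $H(d_n)\sim H(c_n)$ along $J$. By (3.6), the series in (2.6) with $\sigma_n^2=H(d_n)$ diverges at every positive parameter below $\alpha$. The resulting supremum is thus at least $\alpha_0$. It is at most $\alpha_0$ because $H(d_n)\le H(c_n)$. □

## 4. Proofs of Theorems 1 and 2

We again exclude the case $X=0$ a.s. Two elementary properties of $h\in\mathcal H_1$ are needed. First, $\Psi(t^2x)\ge t\Psi(x)$ for $t\ge1$, so

$$\Psi^{-1}(y)\le\Psi^{-1}(ty)\le t^2\Psi^{-1}(y),\qquad t\ge1,\ y\ge0.\tag{4.1}$$

Second, for each $\eta>0$ we have $h(2t)\le2^\eta h(t)$ for all $t$ beyond some $t_\eta$. Iteration gives

$$h(s)\le(2s/t)^\eta h(t),\qquad s\ge t\ge t_\eta.\tag{4.2}$$

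In particular, $c_n=a_n$ satisfies (2.3) and (2.4), and $a_n=n^{1/2+o(1)}$. For this sequence (2.5) is equivalent to (2.2), and $v_n=H(a_n)/h(n)$.

Put $d_n=a_n/LLn$. As in [4], we rewrite (2.1) as

$$\frac{\lambda^2}2=\limsup_{n\to\infty}\frac{LLn}{h(n)}H(d_n).\tag{4.3}$$

Indeed, if $x\sim d_n$, then $xLLx\sim a_n$, and (4.1) gives $\Psi^{-1}(xLLx)/(x^2LLx)\sim LLn/h(n)$. Taking $x=d_n$ proves "$\ge$" in (4.3). For "$\le$", assign to each large $x$ the first $n$ with $d_n\ge x$. Then $H(x)\le H(d_n)$, and $x\sim d_n$ because $d_{n-1}\sim d_n$.

*Part 1 (the upper bound).* Assume (2.2) and $\lambda<\infty$. We show that

$$\alpha_0\le\lambda.\tag{4.4}$$

That this can be done without Theorem 4 was already observed in [5, Section 5].

Let $k=\lceil n(LLn)^3\rceil$. Then $LLk\sim LLn$, and $d_k\ge a_n(LLn)^{3/2}/LLk\ge a_n$ for large $n$. From (4.3), and (4.2) with $\eta=1/6$, we get

$$v_n\le\frac{H(d_k)}{h(n)}=O\Big(\frac{h(k)}{h(n)LLk}\Big)=O\big((LLn)^{-1/2}\big).$$

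Thus $v_n\log(ea_n/d_n)\to0$. For any $0<\alpha<\alpha_0$, Lemma 5 and (4.3) now give

$$\frac{\alpha^2}2\le\limsup_{n\in J}\frac{LLn}{h(n)}H(a_n)=\limsup_{n\in J}\frac{LLn}{h(n)}H(d_n)\le\frac{\lambda^2}2,$$

which proves (4.4).

*Part 2 (the lower bound).* Assume (2.2) and $q<1$, and allow $\lambda=\infty$. We show, by the argument of [4, Lemma 8], that

$$\alpha_0\ge(1-q)^{1/2}\lambda.\tag{4.5}$$

Let $0<\alpha<(1-q)^{1/2}\lambda$. Choose $\kappa\in(0,\lambda)$ and $\tau$ with $\alpha^2/\kappa^2<\tau<1-q$. By (4.3) and the definition of $\mathcal H_q$, there are arbitrarily large $m$ with

$$\frac{H(d_m)}{h(mf_\tau(m))}\ge\frac{\kappa^2}{2LLm}.$$

By monotonicity of $H$ and $h$, the left side is at most $v_n$ for all $n$ with $m\le n\le mf_\tau(m)$. For these large $m$ we therefore have

$$\sum_{m\le n\le mf_\tau(m)}\frac1n\exp\Big(-\frac{\alpha^2}{2v_n}\Big)\ge(Lm)^{-\alpha^2/\kappa^2}\log f_\tau(m)=(Lm)^{\tau-\alpha^2/\kappa^2}.$$

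The right side is unbounded, so $\alpha\le\alpha_0$. This proves (4.5).

Theorem 1(a) follows from Theorem 3, (4.4) and (4.5), its lower bound being trivial when $q=1$.

*Part 3 (the converse).* Suppose $q<1$ and $\limsup|S_n|/a_n<\infty$ a.s. Then $\limsup|X_n|/a_n<\infty$ a.s., so for some $t\ge1$ we have $\mathbb P\{|X_n|\ge ta_n\text{ infinitely often}\}<1$. By the second Borel–Cantelli lemma, $\sum\mathbb P\{|X|\ge ta_n\}<\infty$. With (4.1) this gives

$$\mathbb E\Psi^{-1}(|X|)\le t^2\,\mathbb E\Psi^{-1}(|X|/t)<\infty.$$

Since $a_n=o(n)$, we also have $\mathbb E|X|<\infty$ and $S_n/n\to0$ a.s., so $\mathbb EX=0$ by the law of large numbers. Thus (2.2) holds.

Theorem 3 now shows that $\alpha_0<\infty$, and (4.5) gives $\lambda<\infty$. By Theorem 1(a), the lim sup is positive exactly when $\lambda>0$. This completes the proof of Theorem 1.

Finally, let $q=0$. If (2.2) holds and $\lambda=b$, then $\alpha_0=b$ by (4.4) and (4.5), and Theorem 3 gives both almost sure statements in Theorem 2. Conversely, those statements imply $\limsup|S_n|/a_n=b$ a.s. Theorem 1(b) then gives (2.2) and $\lambda<\infty$, and Theorem 1(a) gives $\lambda=b$. This proves Theorem 2. □
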